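# A Short Proof of the $\Omega(\log^2 k)$ Lower Bound for Steiner Tree Cost-Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract**

A cost-sharing mechanism decides, on the basis of bids, who receives a service and how its cost is divided. Roughgarden and Sundararajan proved that when the cost is that of a Steiner tree, every $\beta$-budget-balanced Moulin mechanism loses a factor of $\Omega((\log^2 k)/\beta)$ in social cost. Their proof builds a bad set of $k$ players step by step inside a network of size exponential in $\sqrt{k}$, and runs a $\sqrt{k}$-round elimination argument at each step.

We give a short, self-contained proof. On the ordinary diamond graph, we delete players one at a time, always choosing one whose cost share exceeds an explicit quota. We then average over the shortest paths. The proof also strengthens the theorem in two ways.

- The instance has at most $3k$ players in total and does not depend on $\beta$.

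- The bad valuations are constructed directly. We need neither the characterization of efficiency by summability nor the technical condition that comes with it.

# 1 Introduction

**Moulin Mechanisms.** Suppose that several players would like to be connected to the root of a network, and that each has a private value for being connected. The standard truthful way to select players and charge them is due to Moulin [7] and Moulin and Shenker [8]. One offers every player a share of the cost, drops a player who refuses, and repeats with the rest. Jain and Vazirani [6] designed such a mechanism that always recovers at least half of the cost of the tree it builds.

**Approximate Efficiency.** Recovering the cost can force a mechanism to turn away players who ought to be served. Roughgarden and Sundararajan [10] measured this loss by the *social cost*, which adds the values of the rejected players to the cost of the tree. They showed that the Jain-Vazirani mechanism approximates it within $O(\log^2 k)$, where $k$ counts the players in an optimal solution. Chawla, Roughgarden, and Sundararajan [3] obtained the same guarantee for Steiner forests.

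A single shared edge already forces a logarithmic loss [10], and Brenner and Schäfer [2] proved such a bound for a broad class of cost functions. In [9, Theorem 4.2] (see also [11]), Roughgarden and Sundararajan showed that for Steiner trees the second logarithm is also unavoidable, for *every* Moulin mechanism with constant budget-balance. This is the theorem that separates Steiner tree problems from facility location and submodular problems, and it is our subject. We do not revisit the upper bounds of [9].

The only proof we know is the original one. It recursively replaces each edge by $m \geq 8\beta\sqrt{k}(2\beta)^{\sqrt{k}}$ parallel two-edge paths, and puts a group of players at each midpoint. It then refines a path to the root one edge at a time. Each refinement needs a group that can be ordered so that its successive cost shares dominate a harmonic sequence. This group is found by $\sqrt{k}$ rounds of elimination, each of which may shrink the pool of candidates by a factor of $2\beta$. Finally, a theorem from [10] converts the ordering into an efficiency bound, under a further technical condition on the cost shares. This leads us to ask:

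> *can the lower bound be read off from a single run of the mechanism on a small, fixed network?*

**Our Results.** We show that it can, with $m = 2$. The main idea is to choose the path *last*. We first delete all players of the network greedily, and give each a valuation below the cost share it faced when deleted. The mechanism then serves nobody, and this remains true if any valuations are lowered. We are therefore free to keep the valuations on any one path and set the others to zero, and a random path is good enough. A geometric series takes the place of the elimination argument, and linearity of expectation takes the place of the adaptive construction.

Several ingredients are borrowed. The diamond graph comes from the online Steiner tree lower bound of Imase and Waxman [4]. The plan of getting one logarithm from its levels and the other from co-located players is that of [9, 10]. The removal of a player with an above-average share, to produce a harmonic sum, also appears in [9]. Averaging over paths of the diamond graph is standard; Böhm et al. [1] use it, together with the geometric growth of the cost of the levels, to show that Steiner tree costs are far from submodular. Random subsets were used against cross-monotonic cost shares by Immorlica, Mahdian, and Mirrokni [5]. Our contribution is the quota rule (2) below, which lets one deletion order handle all groups and all levels at once.

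# 2 Preliminaries

**Steiner Tree Cost-Sharing.** An instance consists of an undirected graph with nonnegative edge costs, a root $t$, and a finite universe $U$ of players. Each player sits at a vertex, and a vertex may hold many players. For $T \subseteq U$, let $C(T)$ be the least cost of a tree that contains $t$ and the vertices occupied by $T$.

Player $i$ has a valuation $v_i \geq 0$. The *social cost* of serving $T$ is $\pi(T) = C(T) + \sum_{i \notin T} v_i$. A mechanism is $\alpha$-*approximate* if, on truthful bids, its output always has social cost at most $\alpha \cdot \min_T \pi(T)$. Logarithms are to base 2, and $\mathcal{H}_r = 1 + 1/2 + \cdots + 1/r$.

**Cost Shares and Budget-Balance.** A *cost-sharing method* specifies a number $\chi(i,T) \geq 0$ whenever $i \in T \subseteq U$. It is *cross-monotonic* if $\chi(i,S) \geq \chi(i,T)$ whenever $i \in S \subseteq T$. The *Moulin mechanism* of a cross-monotonic method starts from $T = U$. While some $i \in T$ bids less than $\chi(i,T)$, it deletes one such player. It then serves the remaining set $T$ at the prices $\chi(i,T)$.

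The mechanism is $\beta$-*budget-balanced* if its revenue lies between $C(T)/\beta$ and $C(T)$ whenever it serves $T$. We use only the following consequence.

**Fact 2.1** *The method $\chi$ of a $\beta$-budget-balanced Moulin mechanism satisfies*

$$\sum_{i \in T} \chi(i,T) \geq C(T)/\beta \quad \text{for every } T \subseteq U. \tag{1}$$

Inequality (1) is usually taken as part of the definition. Its derivation, and the proofs of the two lemmas below, are in the Appendix.

# 3 An $\Omega(\log^2 k)$ Lower Bound on the Diamond Graph

The following statement contains [9, Theorem 4.2].

**Theorem 3.1** *For every integer $k \geq 2$, there is a Steiner tree cost function $C$ on a universe $U$ of at most $3k$ players for which the following holds. Let $\beta \geq 1$, and let $M$ be any $\beta$-budget-balanced Moulin mechanism for $C$. Then there are a set $S \subseteq U$ with $|S| = k$ and $C(S) = 1$, and valuations vanishing outside $S$, such that the output of $M$ has social cost at least*

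$$\frac{\log^2 k}{288\,\beta} \cdot C(S).$$

For these valuations $\pi(S) = C(S)$, so $M$ is no better than $(\log^2 k)/(288\beta)$-approximate. The same bound follows for the Steiner forest and single-sink rent-or-buy problems, which include the Steiner tree problem.

**The Network.** Let $p \geq 1$ be the largest integer with $8^p \leq 4k$, and let $r = 2^{p-1}$. Start with the graph $G_0$, a single edge of cost 1 between a vertex $s$ and the root $t$. For $j = 1, \ldots, p$, form $G_j$ by turning each edge of $G_{j-1}$ into a diamond: two parallel paths, each with a new midpoint and two edges of cost $2^{-j}$. The new midpoints make up *level* $j$, written $V_j$. Since $G_{j-1}$ has $4^{j-1}$ edges, $|V_j| = 2 \cdot 4^{j-1}$.

Our network is $G = G_p$, with $r$ players at every vertex of every level. To make the size of $S$ exactly $k$, we also put $k - r(2^p-1)$ players at $s$. This number is positive because $r2^p \leq 8^p/4 \leq k$. In total, $|U| \leq 8^p/3 + k \leq 3k$.

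We need two standard properties of this graph.

**Lemma 3.2**

*(a) If the players of $T$ occupy at least $m$ vertices of $V_j$, then $C(T) \geq m2^{-j}$.*

*(b) Every simple $s$-$t$ path in $G$ has cost 1 and $2^p - 1$ internal vertices. There is a distribution on these paths under which, for all $j$, each vertex of $V_j$ is visited with probability $2^{-j}$.*

**The Quotas.** Fix $\beta$ and $M$, and let $\chi$ be the method of $M$. For $T \subseteq U$, let $n_T(x)$ be the number of players of $T$ at the vertex $x$. Call level $j$ *live* for $T$ if $T$ occupies at least half of its vertices. The *quota* of a player $i \in T$ is

$$q(i,T) = \begin{cases} \dfrac{2^{-j}}{4\beta\, n_T(x)} & \text{if } i \text{ is at a vertex } x \text{ of a live level } j, \\[2mm] 0 & \text{otherwise.} \end{cases} \tag{2}$$

**Lemma 3.3** *Every nonempty set $T \subseteq U$ contains a player $i$ with $\chi(i,T) > q(i,T)$.*

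The reason is that the weight $2^{-j}|V_j|$ doubles from each level to the next. As a result, the revenue required for the highest live level alone exceeds the sum of all the quotas.

*Proof of Theorem 3.1:* Starting from $U$, repeatedly delete a player supplied by Lemma 3.3, until none is left. Let $T_i$ be the set of players present just before $i$ is deleted, and put $y_i = q(i,T_i)$. Thus

$$0 \leq y_i < \chi(i,T_i) \quad \text{for every } i \in U. \tag{3}$$

Fix a level $j$, and let $x$ be one of the first $|V_j|/2 = 4^{j-1}$ vertices of that level to become empty. Level $j$ is live as long as $x$ is occupied. The players at $x$ are deleted when $n_T(x) = r, r-1, \ldots, 1$, so their values $y_i$ add up to $2^{-j}\mathcal{H}_r/(4\beta)$.

Draw a path as in Lemma 3.2(b), and let $S$ be the set of all players on it, including those at $s$. Then $|S| = k$, $C(S) = 1$, and

$$\mathbf{E}\left[\sum_{i \in S} y_i\right] \;\geq\; \sum_{j=1}^{p} 4^{j-1} \cdot 2^{-j} \cdot \frac{2^{-j}\mathcal{H}_r}{4\beta} \;=\; \frac{p\,\mathcal{H}_r}{16\beta}.$$

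Fix a path for which the sum is at least this large. Set $v_i = y_i$ for $i \in S$, and $v_i = 0$ for all other players.

On these bids $M$ serves nobody. Suppose instead that it serves a nonempty set $O$, and let $i$ be the first player of $O$ in our deletion order. Then $O \subseteq T_i$, so cross-monotonicity and (3) give

$$\chi(i,O) \geq \chi(i,T_i) > y_i \geq v_i.$$

Hence $M$ could not have stopped at $O$.

The social cost of the output is therefore $\sum_{i \in S} y_i \geq p\mathcal{H}_r/(16\beta)$. Finally, $r = 2^{p-1}$ gives $\mathcal{H}_r \geq (p+1)/2$, and $4k < 8^{p+1}$ gives $\log k < 3p+1$. So

$$\frac{p\,\mathcal{H}_r}{16\beta} \;\geq\; \frac{p(p+1)}{32\beta} \;\geq\; \frac{(3p+1)^2}{288\beta} \;\geq\; \frac{\log^2 k}{288\beta}. \qquad ∎$$

**Remark 3.4** The summability bound established in [9] follows as well. List $S$ as $i_1, \ldots, i_k$ in reverse order of deletion. Then $\{i_1, \ldots, i_\ell\} \subseteq T_{i_\ell}$, so cross-monotonicity and (3) give

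$$\sum_{\ell=1}^{k} \chi(i_\ell, \{i_1, \ldots, i_\ell\}) \geq \sum_{i \in S} y_i \geq \frac{\log^2 k}{288\beta} \cdot C(S).$$

**Remark 3.5** Since $|U| \leq 3k$, the lower bound is also $\Omega((\log^2 n)/\beta)$ in terms of the total number $n = |U|$ of players. The universe constructed in [9] has more than $2^{\sqrt{k}}$ players.

# A Missing Proof from Section 2

*Proof of Fact 2.1:* Let each $i \in T$ bid $\chi(i,T)$, and let all other players bid 0. By cross-monotonicity, no player of $T$ can be deleted while all of $T$ is present. The mechanism therefore serves a superset of $T$, and collects at least $C(T)/\beta$. It collects at most the sum of the bids, which is the left-hand side of (1). ∎

# B Missing Proofs from Section 3

*Proof of Lemma 3.2:* Each edge of $G_j$ expands into a subgraph of $G$, which we call its *block*. The blocks of distinct edges of $G_j$ share no edges and meet only at their endpoints. Each round of the construction doubles the number of edges needed to cross a block and halves their cost. So a simple path inside a block from one endpoint to the other has $2^{p-j}$ edges and cost $2^{-j}$.

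(a) Take an optimal tree for $T$ and an occupied vertex $x \in V_j$. Follow the tree from $x$ toward $t$ until it first reaches another vertex of $G_j$. This segment crosses the block of an edge of $G_j$ at $x$, and so costs $2^{-j}$. No edge of $G_j$ has both endpoints in $V_j$. The segments of different vertices $x$ thus lie in different blocks, and their costs add.

(b) The first claim is the case $j = 0$ of the observation about blocks. For the second, start with the edge of $G_0$. In each round, replace every edge of the current path by one of the two sides of its diamond, chosen by a fair coin. By induction on $j$, each edge of $G_j$ and each vertex of $V_j$ lies on the path after round $j$ with probability $2^{-j}$. Later rounds do not change which vertices of $V_j$ are on the path. ∎

*Proof of Lemma 3.3:* By (1), it is enough to show that the quotas in $T$ sum to less than $C(T)/\beta$. If no level is live, they sum to 0, while $C(T) > 0$ because no player is at the root.

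Otherwise, let $J$ be the largest live level. Lemma 3.2(a) gives $C(T) \geq 4^{J-1}2^{-J} = 2^J/4$. The quotas at a vertex of level $j$ sum to at most $2^{-j}/(4\beta)$, and they vanish if $j > J$. Hence

$$\sum_{i \in T} q(i,T) \;\leq\; \sum_{j=1}^{J} |V_j| \cdot \frac{2^{-j}}{4\beta} \;=\; \frac{1}{4\beta}\sum_{j=1}^{J} 2^{j-1} \;<\; \frac{2^J}{4\beta} \;\leq\; \frac{C(T)}{\beta}. \qquad ∎$$
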